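\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\fg{\mathfrak{g}}

\title[Geometrically-special varieties without Nevanlinna theory]{Albanese maps and fundamental groups of geometrically-special varieties without Nevanlinna theory}
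\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Javanpeykar and Rousseau that linear representations of the fundamental group of a smooth projective geometrically-special variety have virtually abelian image, and of their results on its Albanese map. The Nevanlinna theory in the original proof is replaced by a dimension count along one vector field.
\end{abstract}

\maketitle

\section{Introduction}

A projective variety with many rational points is expected to have a small fundamental group. Over function fields, Javanpeykar and Rousseau \cite{JR} confirmed this for linear quotients of the fundamental group, by combining several deep hyperbolicity theorems. We show that only curves of bounded genus matter in this problem, and that such curves can be handled by elementary means.

\subsection{Campana's conjectures}
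Campana \cite{Cam04} introduced special varieties, and predicted that they are characterized by potential density of rational points, and also by the existence of a dense entire curve. The following function field version of these properties is \cite[Definition~1.7]{JR}. Here $k$ denotes an algebraically closed field of characteristic zero.

\begin{definition}\label{def:special}
A projective variety $X$ over $k$ is \emph{geometrically-special} if each point $x$ of some Zariski-dense subset of $X(k)$ has the following property: there are a pointed curve $(C,c)$ and morphisms $f_1,f_2,\ldots\colon (C,c)\to (X,x)$ whose graphs have Zariski-dense union in $C\times X$.
\end{definition}

Conjecturally, this is equivalent to being special \cite[Conjecture~1.8]{JR}.

\subsection{The Albanese map}
Our first result is \cite[Theorem~1.10]{JR}. For its counterpart on special varieties, see \cite[Proposition~5.3]{Cam04} and \cite{Cam21}.

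\begin{theorem}[Main Result, I]\label{thm:I}
Let $X$ be a geometrically-special normal projective variety over $k$.
\begin{enumerate}
\item The morphism $X\to \Alb(X)$ is surjective and its fibres are connected.
\item Let $X'\to X$ be a desingularization, let $D\subset\Alb(X)$ be a prime divisor, and let $B$ be the identity component of the stabilizer of $D$. Then the pull-back of $D$ to $X'$ has a component of multiplicity one which dominates $D/B$.
\end{enumerate}
\end{theorem}

Part (2) is the absence of multiple fibres in codimension one, in the form which the argument of \cite{JR} establishes. Read literally, \cite[Definition~1.9]{JR} asks for more, namely a component on $X$ itself which dominates $D$. For singular $X$ this is false (Remark \ref{rem:singular}). For smooth $X$ and $B=0$ it is (2). For $B\neq 0$, domination of $D$ is disclaimed in \cite[Remark~3.28]{JR}, and we do not prove it either. Part (2) plays no role in the results on fundamental groups.

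The proof in \cite{JR} rests on three results from Yamanoi's Nevanlinna theory \cite[Corollaries~1 and~2, Proposition~5]{Yam15}. We replace all three by Theorem \ref{thm:key}, which we prove from scratch. It is a bounded-genus version of Yamanoi's estimates, so our contribution is its proof. Gao's recent estimates for non-constant abelian varieties \cite{Gao25,Gao26} also use Nevanlinna theory. Dolce and Zucconi \cite{DZ} avoid it in bounding how often a curve passes through one point.

\subsection{The abelianity conjecture}
Campana conjectured that a special smooth projective variety has virtually abelian fundamental group. He proved this for linear quotients \cite[Theorem~7.8]{Cam04} (see also \cite{CDHP}), and Yamanoi \cite{Yam10} did the same for varieties with a dense entire curve. A proof of Campana's conjecture has been announced in \cite{OAI}. To our knowledge, however, it is still open whether geometrically-special varieties are special. We prove \cite[Theorems~1.15 and~1.16]{JR} with no change in hypotheses or conclusions.

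\begin{theorem}[Main Result, II]\label{thm:II}
Let $X$ be a geometrically-special smooth projective variety over $\CC$. Then every representation $\rho\colon\pi_1(X)\to\GL_n(\CC)$ has virtually abelian image.
\end{theorem}

Call $\rho$ \emph{big} if it has infinite image on the desingularization of every positive-dimensional subvariety through a very general point of $X$.

\begin{theorem}[Main Result, III]\label{thm:III}
If moreover $\rho$ is big, then some finite \'etale cover of $X$ is birational to an abelian variety.
\end{theorem}

Like \cite{Yam10,JR}, we treat $p$-adic, rigid and solvable representations in turn. Beyond textbook material, we use Kawamata's structure theorem (Theorem \ref{thm:kawamata}), the one-forms attached to a $p$-adic representation (Theorem \ref{thm:forms}), Simpson's lemma on rigid representations (Theorem \ref{thm:simpson}), and classical Hodge theory. We do not use the following ingredients of \cite{JR}: Nevanlinna theory, Zuo's hyperbolicity theorem, Shafarevich maps, the algebraicity of period images, Campana's theorem on solvable quotients, orbifold pairs, and bend-and-break. Apart from Theorem \ref{thm:key}, the main saving comes from the base point in Definition \ref{def:special}, which rules out the hard case in the proof of \cite[Theorem~4.1]{JR}.

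\subsection{Outline of paper}
Section \ref{sec:special} contains three simple lemmas on sequences of curves. In Section \ref{sec:albanese} we prove the estimate for curves of bounded genus and deduce Theorem \ref{thm:I}. Theorems \ref{thm:II} and \ref{thm:III} are proved in Section \ref{sec:pi1}.

\begin{con}
Varieties are integral, and curves are smooth, projective and connected. We work over $\CC$, except at the start of the proof of Theorem \ref{thm:I}. ``Almost all'' means all but finitely many. We freely use three standard facts. The group $\pi_1$ is a birational invariant of smooth projective varieties. A dominant morphism of normal varieties induces a map on $\pi_1$ whose image has finite index. A finitely generated linear group in characteristic zero is virtually torsion-free (Selberg's lemma).
\end{con}

\section{Geometrically-special varieties}\label{sec:special}

\subsection{Generic sequences}
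A sequence of morphisms $g_i\colon C_i\to Y$ from curves to a variety is \emph{generic} if each proper closed subset of $Y$ contains $g_i(C_i)$ for only finitely many $i$. Subsequences are then generic, and almost all $g_i$ lift to any given desingularization. Moreover, an effective divisor has non-negative degree on almost all $C_i$. Hence, if $Y$ is projective and $H,M$ are line bundles with $M$ big, Kodaira's lemma gives an $N>0$ such that
\begin{equation}\label{eq:big}
\deg g_i^*H\leq N\deg g_i^*M\quad\text{for almost all } i.
\end{equation}
The sequence has \emph{bounded degree} if $\deg g_i^*H$ is bounded for an ample $H$.

A \emph{covering sequence} for a projective variety $X$ at a point $x$ is a sequence $f_i\colon(C,c)\to(X,x)$ whose graphs form a generic sequence in $C\times X$. In particular, $(f_i)$ is generic in $X$.

\begin{lemma}\label{lem:generic}
From any sequence as in Definition \ref{def:special} one can extract a covering sequence.
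\end{lemma}
\begin{proof}
The data are defined over a countable algebraically closed subfield $k_0$. Enumerate the proper closed subsets of $C\times X$ defined over $k_0$, and for each $n$ pick a graph contained in none of the first $n$. The closure of the union of infinitely many terms of this sequence is defined over $k_0$, so it is $C\times X$.
\end{proof}

\subsection{Rational images and finite \'etale covers}
The next lemma is essentially in \cite[\S2]{JR}; we include the proof.

\begin{lemma}\label{lem:permanence}
Suppose that $X$ has a covering sequence $(f_i)$ at $x$.
\begin{enumerate}
\item If $X\dashrightarrow S$ is a dominant rational map of projective varieties defined at $x$, then $S$ has a covering sequence at the image of $x$.
\item If $X'\to X$ is a finite \'etale morphism of varieties, then $X'$ has a covering sequence at each point $x'$ over $x$.
\end{enumerate}
Thus, being geometrically-special passes to birational models, rational images and finite \'etale covers.
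\end{lemma}
\begin{proof}
For (1), compose the $f_i$ with the given map. For (2), note that $\pi_1(C,c)$ has finitely many subgroups of each index. We may therefore assume that $f_{i*}^{-1}\pi_1(X',x')$ is independent of $i$. If $(C',c')$ is the corresponding cover, the $f_i$ lift to maps $(C',c')\to(X',x')$. Their graphs are generic because $C'\times X'\to C\times X$ is finite and surjective.
\end{proof}

\subsection{Sequences of bounded degree}
In place of bend-and-break, we use the homotopy argument familiar from the study of $\pi_1$ of rationally connected varieties (cf.\ \cite{Cam91}).

\begin{lemma}\label{lem:bounded}
If a normal projective variety $X$ has a covering sequence of bounded degree, then $\pi_1(X)$ is finite.
\end{lemma}
\begin{proof}
The maps $(C,c)\to(X,x)$ of bounded degree form a scheme of finite type. It contains a smooth variety $H$ such that $C\times H\to C\times X$ is dominant. For general $t\in C$, the evaluation map $\mathrm{ev}_t\colon H\to X$ is then dominant, so the image of $\pi_1(H)$ has finite index in $\pi_1(X)$. This image is trivial, because a path from $t$ to $c$ gives a homotopy from $\mathrm{ev}_t$ to the constant map $\mathrm{ev}_c$.
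\end{proof}

\section{Albanese maps}\label{sec:albanese}

\subsection{Curves of bounded genus}
The following estimate is the core of the paper.

\begin{theorem}\label{thm:key}
Let $a\colon Y\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image, and let $L$ be ample on $A$. Let $g_i\colon C_i\to Y$ be a generic sequence of curves of bounded genus with $h_i:=\deg (a\circ g_i)^*L\to\infty$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item We have $\deg g_i^*K_Y=o(h_i)$.
\item If $D\subset Y$ is a prime divisor and $D^\circ\subset D$ is dense and open, then
\[
\#\{t\in C_i \mid g_i(t)\in D^\circ,\ \ord_t g_i^*D=1\}=\deg g_i^*D-o(h_i).
\]
\end{enumerate}
\end{theorem}

The idea is that a curve in $A$ is determined up to translation by its derivative, and that in bounded genus these derivatives form a family of finite type. All our curves thus become integral curves of one algebraic vector field without zeros, defined up to scaling.

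\smallskip
\noindent\emph{The parameter space.} We may assume that the genus is constant. There are a smooth projective family of curves $\cC\to T$ over a base of finite type and a form $\omega\in H^0(\cC,\Omega^1_{\cC/T})\otimes\Lie A$ such that each pair $(C_i,d(a\circ g_i))$ occurs as a fibre. Indeed, start from a Hilbert scheme containing all curves of this genus, and take for $T$ the total space of the Hodge bundle tensored with $\Lie A$.

Choose a closed subset $W'\subset\cC\times Y$ which is minimal among those containing the graph of $g_i$ for infinitely many $i$, and discard the other indices. Then $W'$ is irreducible and the graphs are generic in it. Replace $T$ by a smooth affine dense open subset of the image of $W'$, discarding finitely many more indices. Now $\cC$ is a smooth quasi-projective variety in which the $C_i$ are dense, so $W'\to\cC$ is surjective.

Let $V\to W'$ be a desingularization, and let $W\subset\cC\times A$ be the image of $W'$. We have morphisms
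\[
Y\xleftarrow{\ \varphi\ }V\xrightarrow{\ \psi\ }W .
\]
Since $(g_i)$ is generic, $\varphi$ is dominant, and therefore the proper surjection $\psi$ is generically finite. Almost all graphs lift to $V$. This gives generic sequences $v_i\colon C_i\to V$ and $w_i=\psi\circ v_i\colon C_i\to W$, with $\varphi\circ v_i=g_i$.

\smallskip
\noindent\emph{The vector field.} Let $\partial$ generate the relative tangent bundle of $\cC/T$ on an open set $U\subset\cC$. The vector field $\delta=(\partial,\omega(\partial))$ on $U\times A$ satisfies
\begin{equation}\label{eq:delta}
(\delta u)\circ w_i=\partial(u\circ w_i)
\end{equation}
for every local function $u$ and every $i$. As the curves $w_i(C_i)$ are dense in $W$, it preserves the ideal of $W$, and so acts on the functions on $W_U$. Changing $\partial$ multiplies $\delta$ by a unit.

\subsection{Counting intersections}
We keep this notation. The first lemma is the Noetherian argument of Noguchi--Winkelmann \cite{NW04}; see also Buium \cite{Bui98}.

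\begin{lemma}\label{lem:mult}
For every effective divisor $R$ on $V$, there is an $N$ such that $\ord_t v_i^*R\leq N$ for almost all $i$ and all $t\in C_i$.
\end{lemma}
\begin{proof}
We may assume that $R$ is prime. Let $I$ be the ideal of $\psi(R)\subsetneq W$. Cover $W$ by finitely many affine open sets on which some $\delta$ is defined. On each, the ascending chain of ideals $(I,\delta I,\ldots,\delta^jI)$ is stationary, say from $j=N$ on. If $\ord_tv_i^*R>N$, then by \eqref{eq:delta} the functions in $\delta^jI$ vanish at $w_i(t)$ for $j\leq N$, hence for all $j$. By \eqref{eq:delta} again, $w_i(C_i)\subset\psi(R)$. This happens for only finitely many $i$.
\end{proof}

Call a proper closed subset $\Sigma$ of $W$ (resp.\ of $V$) \emph{negligible} if $w_i^{-1}(\Sigma)$ (resp.\ $v_i^{-1}(\Sigma)$) has $o(h_i)$ elements. The auxiliary section in the next proof is modelled on the ones which Yamanoi constructs on jet spaces \cite{Yam04}.

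\begin{lemma}\label{lem:count}
Let $\Sigma\subsetneq W$ be closed, irreducible and not negligible. Then $\Sigma$ dominates $\cC$, the field $\delta$ is not tangent to $\Sigma$ at a general point, and $\Sigma$ has codimension one.
\end{lemma}
\begin{proof}
A divisor on $\cC$ has the same degree on all $C_i$. Hence a subset lying over a divisor of $\cC$ is negligible, and $\Sigma$ dominates $\cC$. If $\delta$ were generically tangent to $\Sigma$, it would preserve the ideal of $\Sigma$. By \eqref{eq:delta}, every $w_i(C_i)$ meeting $\Sigma$ would lie in $\Sigma$, so almost all of them would miss it.

Suppose that $\Sigma$ has codimension at least two. Fix $U$ and $\delta$, and let $I_m\subset\cO_{W_U}$ consist of the $u$ such that $\delta^ju$ vanishes on $\Sigma$ for $0\leq j<m$. By the Leibniz rule, $I_m$ is an ideal and $u\mapsto\delta^mu|_\Sigma$ is an $\cO$-linear map $I_m\to\cO_\Sigma$ with kernel $I_{m+1}$. Over the generic point $\eta$ of $\cC$, this gives
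\[
h^0(W_\eta,I_m\otimes L^n)\ \geq\ h^0(W_\eta,L^n)-m\,h^0(\Sigma_\eta,L^n).
\]
Fix an integer $r\geq1$ and take $m=rn$. With $e=\dim W_\eta$, the first term on the right grows like $n^e$ and the second is $O(n^{e-1})$. So for some $n$ there is a non-zero section $\sigma$ of $I_{rn}\otimes L^n$ on $W_\eta$.

For a suitable effective divisor $M$ on $\cC$ containing $\cC\setminus U$, it extends to a section of $L^n(M)$ on $W$ which lies in $I_{rn}\otimes L^n$ away from $M$. For almost all $i$, the section $w_i^*\sigma$ is non-zero, and so has $nh_i+O(1)$ zeros. By \eqref{eq:delta}, it vanishes to order at least $rn$ at every point of $w_i^{-1}(\Sigma)$ outside $M$. Thus
\[
\#w_i^{-1}(\Sigma)\leq h_i/r+O(1).
\]
Since $r$ is arbitrary, $\Sigma$ is negligible, a contradiction.
\end{proof}

In particular, closed subsets of $V$ of codimension at least two are negligible, since their images in $W$ are.

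\begin{lemma}\label{lem:canonical}
Every non-negligible prime divisor $R\subset V$ has a dense open subset $R^\circ$ which the $v_i$ meet only transversally. Moreover, $\deg v_i^*K_V=o(h_i)$.
\end{lemma}
\begin{proof}
Choose $U$ with \'etale coordinates $\tau_1,\ldots,\tau_d,z$, where the $\tau_j$ come from $T$, and take $\partial=\partial/\partial z$. Since $W\subset\cC\times A$ dominates $\cC$, there is a translation-invariant form $\theta$ on $A$ such that
\[
\Theta=\theta\wedge d\tau_1\wedge\cdots\wedge d\tau_d\wedge dz
\]
restricts to a non-zero form of top degree on $W_U$. The local flow of $\delta$ fixes the $\tau_j$, shifts $z$, and acts on $A$ by translations depending only on $(\tau,z)$. So it preserves $\Theta$. It therefore preserves the proper closed subset $Z\subset W_U$ where $W$ is singular or $\Theta|_W$ vanishes.

By Lemma \ref{lem:count}, $E=\psi(R)$ is a divisor which meets $W_U$ and is generically transverse to $\delta$. In particular, $E\not\subset Z$. Let $R^\circ\subset R$ be a dense open subset which is \'etale over the set of smooth points of $E_U\setminus Z$ where $\delta$ is transverse to $E$. As $\delta$ is the tangent vector of $w_i$, the $v_i$ meet $R^\circ$ transversally.

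Since $R\setminus R^\circ$ is negligible, some $v_i$ does pass through a point $y\in R^\circ$. The image of $d\psi_y$ contains both $\delta$ and the tangent space of $E$, so $\psi$ is \'etale at $y$. Hence $\psi^*\Theta$ has neither a zero nor a pole along $R$. Thus all components of the canonical divisor $\mathrm{div}(\psi^*\Theta)$ are negligible. By Lemma \ref{lem:mult}, its degree on $C_i$ is $o(h_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The map $V\to\cC\times Y$ is generically an immersion and $\varphi$ is dominant. So there is a rational form $\beta$ on $\cC$, of degree $\dim V-\dim Y$, such that the wedge product with $\beta$ gives a non-zero map $\varphi^*K_Y\to K_V(M)$, where $M$ is pulled back from $\cC$. The zero divisor $J$ of this map contains every point at which $\varphi$ is not submersive. By Lemma \ref{lem:canonical},
\[
\deg g_i^*K_Y+\deg v_i^*J=\deg v_i^*K_V+O(1)=o(h_i).
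\]
Now $K_Y$ has a non-zero section, pulled back from $A$. So both terms on the left are non-negative for almost all $i$. This proves (1), and shows that $J$ is negligible.

For (2), let $R$ be a non-negligible component of $\varphi^*D$. Then $R\not\subset J$, so $\varphi$ is submersive at a general point of $R$. Hence $R$ dominates $D$ and has multiplicity one in $\varphi^*D$. Shrink $R^\circ$ so that it maps into $D^\circ$ and meets no other component. If $v_i(t)\in R^\circ$, then $g_i(t)\in D^\circ$ and $\ord_tg_i^*D=1$. The complement in $\varphi^{-1}(D)$ of the union of these $R^\circ$ is negligible. By Lemma \ref{lem:mult}, it contributes $o(h_i)$ to $\deg g_i^*D$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $Y$ be a projective variety of general type with a morphism to an abelian variety which is generically finite onto its image. Then every generic sequence of curves of bounded genus in $Y$ has bounded degree.
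\end{corollary}
\begin{proof}
We may assume that $Y$ is smooth. Both $a^*L$ and $K_Y$ are big. If the degree were unbounded, \eqref{eq:big} would give a subsequence with $h_i\to\infty$ and $h_i\leq N\deg g_i^*K_Y$. This contradicts Theorem \ref{thm:key}.(1).
\end{proof}

\subsection{The fibres of the Albanese map}
We use the following classical result \cite[Theorem~13]{Kaw81}.

\begin{theorem}[Kawamata]\label{thm:kawamata}
Let $Z$ be a normal projective variety with a finite morphism to an abelian variety. Then $Z$ has a finite \'etale cover $P\times S$, where $P$ is an abelian variety and $S$ is a normal projective variety of general type, of dimension $\kappa(Z)$, with a finite morphism to an abelian variety.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Take a sequence as in Definition \ref{def:special} at a point over which $X'\to X$ is an isomorphism, and lift it to $X'$. This sequence and the data in the theorem are defined over a countable algebraically closed subfield of $k$, which embeds into $\CC$. The Albanese map and both assertions are compatible with extensions of algebraically closed fields. By Lemma \ref{lem:generic}, we may thus assume that $k=\CC$ and that $X'$ has a covering sequence $(f_i)$. Put $A=\Alb(X)$.

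(1) Let $X\to Z\to A$ be the Stein factorization, and let $P\times S\to Z$ be as in Theorem \ref{thm:kawamata}. By Lemma \ref{lem:permanence}, $S$ has a covering sequence. Its degree is bounded by Corollary \ref{cor:bounded}, so $\pi_1(S)$ is finite by Lemma \ref{lem:bounded}. Every morphism from $S$ to an abelian variety is therefore constant, and $S$ is a point. The finite morphism $P\to A$ is a translate of a homomorphism and its image generates $A$, so it is surjective and \'etale. Hence $Z\to A$ is \'etale and $Z$ is an abelian variety. By the universal property of $A$, we get $Z=A$.

(2) The divisor $\overline D=D/B$ on $A/B$ has finite stabilizer, so it is ample. Let $b\colon X'\to A/B$ be the natural map, so that $b^*\overline D$ is the pull-back of $D$. Let $D^\circ\subset\overline D$ be the complement of the images of those components of $b^*\overline D$ which do not dominate $\overline D$. By Lemma \ref{lem:bounded}, the covering sequence $(b\circ f_i)$ has unbounded degree. Apply Theorem \ref{thm:key}.(2) with $Y=A/B$ and $L=\cO(\overline D)$. It gives $i$ and $t$ with $b(f_i(t))\in D^\circ$ and $\ord_tf_i^*b^*\overline D=1$. As $X'$ is smooth, each component of $b^*\overline D$ is Cartier. So the component through $f_i(t)$ has multiplicity one, and it dominates $\overline D$ by the choice of $D^\circ$.
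\end{proof}

\begin{remark}\label{rem:singular}
One cannot replace $X'$ by $X$ in (2). Let $E$ be an elliptic curve. Blow up a point of $E\times\mathbb{P}^1$, and then the node of the resulting singular fibre over $E$. This fibre becomes a chain with self-intersections $-2,-1,-2$ and multiplicities $1,2,1$. Contract the two $(-2)$-curves. The resulting normal projective surface $X$ is birational to $E\times\mathbb{P}^1$, hence geometrically-special \cite[\S2 and Proposition~3.1]{JR}. Its Albanese map $X\to E$ has an irreducible double fibre.
\end{remark}

\section{Virtually abelian fundamental groups}\label{sec:pi1}

In this section $X$ is smooth and projective. The letter $G$ denotes a split simple adjoint algebraic group over $\QQ$, viewed inside $\GL(\fg)$, where $\fg=\Lie G$. By Burnside's theorem, a Zariski-dense subgroup of $G$ spans $\End(\fg)$. Given a representation $\rho$ of $\pi_1(X)$ and a map $F\to X$, we write $\rho(F)$ for the image of $\pi_1(F)$. We begin with a well-known lemma.

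\begin{lemma}\label{lem:descent}
Let $f\colon X\to S$ be a surjective morphism of smooth projective varieties with connected general fibre $F$. If $\rho$ has torsion-free image and $\rho(F)$ is trivial, then $\rho$ factors through $\pi_1(S)$.
\end{lemma}
\begin{proof}
Let $S^\circ$ be the open set over which $f$ is smooth. By the homotopy sequence, the restriction of $\rho$ to $f^{-1}(S^\circ)$ comes from a representation $\sigma$ of $\pi_1(S^\circ)$ with the same image. Let $\gamma$ be a small loop around a prime divisor $D\subset S\setminus S^\circ$. Take a general small disc transverse to a component of $f^*D$ which dominates $D$. Its boundary is null-homotopic in $X$ and maps to a conjugate of a positive power of $\gamma$. So $\sigma(\gamma)$ is torsion, hence trivial. Such loops normally generate the kernel of $\pi_1(S^\circ)\to\pi_1(S)$.
\end{proof}

\subsection{The case of $p$-adic representations}
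Let $K$ be a finite extension of $\QQ_p$. We use the following standard construction; see \cite{GS92,Kat97,Zuo96} and \cite[\S1.4]{Eys04}, or the recent account in \cite[Theorems~A and~C]{DM}.

\begin{theorem}[Gromov--Schoen, Katzarkov, Zuo, Eyssidieux]\label{thm:forms}
Let $\rho\colon\pi_1(X)\to G(K)$ be Zariski-dense. There are a finite Galois morphism $\pi\colon X^s\to X$, with $X^s$ a normal variety, and a finite Galois-stable set $\{\omega_1,\ldots,\omega_\ell\}\subset H^0(X^s,\pi^*\Omega^1_X)$ with the following property. If $F\to X^s$ is a morphism from a smooth projective variety and every $\omega_j$ induces the zero one-form on $F$, then $\rho(F)$ is bounded.
\end{theorem}

The $\omega_j$ are the $(1,0)$-derivatives of the coordinates of an equivariant pluriharmonic map to the building of $G(K)$. If they vanish on $F$, this map is constant along $F$, so $\rho(F)$ fixes a point. We take the $\omega_j$ pairwise distinct. After dividing $X^s$ by the subgroup which fixes each of them, we may assume that the Galois group $\Lambda$ permutes them faithfully.

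\begin{proposition}\label{prop:padic}
If $X$ is geometrically-special, then every Zariski-dense $\rho\colon\pi_1(X)\to G(K)$ is bounded.
\end{proposition}

Steps 1 and 2 below follow ideas of Zuo \cite{Zuo96} (see also \cite{CCE}). The use of the forms $\omega_j-\omega_l$ in Step 3 comes from \cite{Yam10,JR}. There the hard case is the one in which such a form vanishes identically on the curves. We observe that this case does not occur.

\begin{proof}
Take a counterexample with $\dim X$ minimal. After a finite \'etale cover, $\Gamma=\rho(\pi_1(X))$ is torsion-free. Let $Y\to X^s$ be a desingularization.

\emph{Step 1. Let $Y\dashrightarrow S'$ be dominant, with $\dim S'<\dim Y$ and $\CC(S')\subset\CC(Y)$ stable under $\Lambda$. Resolve this map, and let $F'$ be a component of a general fibre. Then $\rho(F')$ is Zariski-dense and unbounded.}

Let $S$ be a smooth projective model of the algebraic closure of $\CC(S')^\Lambda$ in $\CC(X)$. Resolve $X\dashrightarrow S$, and let $F$ be a general fibre. As $F'$ dominates such a fibre, it suffices to treat the normal subgroup $N=\rho(F)$ of $\Gamma$. The variety $S$ is geometrically-special, so $N\neq1$ by Lemma \ref{lem:descent} and minimality. Since $G$ is simple, $N$ is Zariski-dense. If $N$ were bounded, its $\cO_K$-span would be a lattice in $\End(\fg_K)$ stable under conjugation by $\Gamma$. As $G$ acts faithfully on $\End(\fg)$, the group $\Gamma$ would be bounded too.

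\emph{Step 2. The Albanese map $a\colon Y\to A$ is generically finite onto its image, and $Y$ is of general type.}

The $\omega_j$ induce holomorphic one-forms on $Y$. These come from $A$, so they vanish on the fibres of $a$. The first claim thus follows from Theorem \ref{thm:forms} and Step 1 for $S'=a(Y)$. In particular, $\kappa(Y)\geq0$. A very general fibre of the Iitaka fibration of $Y$ has Kodaira dimension zero and is generically finite over its image in $A$. By Theorem \ref{thm:kawamata} it is rationally dominated by an abelian variety, so its fundamental group is virtually abelian. By Step 1, it is a point.

\emph{Step 3. A covering sequence for $X$ lifts to curves of bounded genus in $Y$.}

Choose a covering sequence $f_i\colon(C,c)\to(X,x)$ such that $Y\to X^s$ is an isomorphism over a neighbourhood of $x$. Let $C_i$ be the normalization of a component of $C\times_XX^s$ dominating $C$. We get maps $q_i\colon C_i\to C$ of degree at most $|\Lambda|$ and a generic sequence $g_i\colon C_i\to Y$. Each $g_i(C_i)$ meets the finite fibre $Y_x$.

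Let $\alpha=\omega_j-\omega_l$ with $j\neq l$, viewed as a non-zero one-form on $A$. Let $B\subsetneq A$ be the largest abelian subvariety on which $\alpha$ vanishes. If $\alpha$ pulls back to zero on $C_i$, then the Jacobian of $C_i$ maps into $B$. So $g_i(C_i)$ lies in a fibre of the non-constant map $Y\to A/B$, and this fibre is one of the finitely many which meet $Y_x$. By genericity, this happens for only finitely many $i$.

For almost all $i$, each $\omega_j-\omega_l\in H^0(X^s,\pi^*\Omega^1_X)$ therefore induces a \emph{non-zero} section of $q_i^*K_C$, a line bundle of bounded degree. Suppose that $q_i$ is ramified at $t$. Then the image $y\in X^s$ of $t$ is fixed by some $\lambda\neq1$ in $\Lambda$. By faithfulness, $\lambda^*\omega_j=\omega_l$ for some $j\neq l$, and then $\omega_j-\omega_l$ vanishes at $y$. So $t$ is a zero of one of our sections. By Riemann--Hurwitz, the genus of $C_i$ is bounded.

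\emph{Step 4.} By Corollary \ref{cor:bounded}, the $g_i$ have bounded degree, and hence so do the $f_i$. By Lemma \ref{lem:bounded}, $\pi_1(X)$ is finite. This contradicts the unboundedness of $\rho$.
\end{proof}

\subsection{Period maps}
We need two classical facts on polarized complex variations of Hodge structure. The \emph{Schwarz lemma} \cite[\S9]{GS69} says that, for a suitable invariant metric on the period domain $\cD$, horizontal holomorphic maps from the Poincar\'e disc $\Delta$ to $\cD$ do not increase distances. The \emph{rigidity theorem} \cite[7.24]{Sch73}, \cite[\S1]{Del87} says that two variations on the same local system over a curve coincide if they coincide at one point. The following proof is Deligne's finiteness argument \cite{Del87}, followed by Chow's theorem.

\begin{lemma}\label{lem:period}
If $X$ is geometrically-special, then a polarized complex variation of Hodge structure on $X$ with discrete monodromy group $\Gamma$ has finite monodromy.
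\end{lemma}
\begin{proof}
The group $\Gamma$ acts properly on $\cD$, so the period map $\Phi\colon X\to\Gamma\backslash\cD$ is a holomorphic map of Hausdorff complex spaces. Let $f_i\colon(C,c)\to(X,x)$ be a covering sequence. Replacing $C$ by a ramified cover, we may assume that its universal cover is $\Delta$, with $0$ above $c$. The variations pulled back by the $f_i$ give horizontal maps $\Phi_i\colon\Delta\to\cD$, all with the same value $o$ at $0$. They are equivariant for the monodromy representations $\rho_i\colon\pi_1(C,c)\to\Gamma$. By the Schwarz lemma,
\[
d_{\cD}(o,\rho_i(\gamma)o)\leq d_\Delta(0,\gamma\cdot0)\qquad\text{for all }\gamma\in\pi_1(C,c).
\]
So each generator of $\pi_1(C,c)$ has finitely many possible images, and we may assume that all $\rho_i$ are equal. By the rigidity theorem, all $\Phi_i$ are equal. The graphs of the $f_i$ thus lie in
\[
\{(t,y)\in C\times X\mid\Phi(y)=\Phi(f_1(t))\}.
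\]
This set is closed and analytic, hence algebraic, hence all of $C\times X$. So $\Phi$ is constant. Then $\Gamma$ fixes $o$, and is finite.
\end{proof}

\subsection{Representations into simple groups}
We use \cite[Lemma~4.5]{Sim92} in the following form.

\begin{theorem}[Simpson]\label{thm:simpson}
Let $\rho\colon\pi_1(X)\to G(\CC)$ be Zariski-dense and rigid, meaning that its $G(\CC)$-conjugacy class is open in $\Hom(\pi_1(X),G(\CC))$. Then the associated local system with fibre $\fg_\CC$ underlies a polarized complex variation of Hodge structure.
\end{theorem}

The passage from $p$-adic to complex representations is a standard argument, going back to Simpson and Gromov--Schoen (cf.\ \cite[\S4]{Yam10}).

\begin{proposition}\label{prop:simple}
If $X$ is geometrically-special, then no representation $\rho\colon\pi_1(X)\to G(\CC)$ is Zariski-dense.
\end{proposition}
\begin{proof}
\emph{The traces of any Zariski-dense $\rho$ are algebraic integers.} Indeed, $\rho$ is defined over a finitely generated field $E$. Suppose that a trace $t$ is not an algebraic integer. Whether $t$ is algebraic or transcendental, there are a prime $p$ and an embedding $\QQ(t)\to\overline{\QQ}_p$ with $|t|>1$. As $\QQ_p$ has infinite transcendence degree, this extends to an embedding of $E$ into a finite extension of $\QQ_p$. This contradicts Proposition \ref{prop:padic}.

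\emph{Any Zariski-dense $\rho$ is rigid.} Let $Z$ be an irreducible component of $\Hom(\pi_1(X),G(\CC))$ through $\rho$. A subgroup of $G(\CC)$ which is infinite and irreducible on $\fg_\CC$ is Zariski-dense, since it preserves the Lie algebra of its closure. Irreducibility is an open condition, and $\pi_1(X)$ has countably many subgroups of finite index. So a very general point of $Z$ is a Zariski-dense representation, and has algebraic traces. The trace functions are therefore constant on $Z$. Hence every point of $Z$ is conjugate to $\rho$ by an element of $\GL(\fg_\CC)$, which normalizes $G$ by density. Thus $Z\subset\mathrm{Aut}(G_\CC)\cdot\rho$, and $\dim Z\leq\dim G$. So each such $Z$ is the closure of the conjugacy class of $\rho$, and this class is open.

Now suppose that a Zariski-dense $\rho$ exists. Its conjugacy class is open, so it contains a $\overline\QQ$-point, and we may take $E$ to be a number field. For each embedding $\iota\colon E\to\CC$, the representation $\rho^\iota$ is Zariski-dense, hence rigid. By Theorem \ref{thm:simpson}, $\bigoplus_\iota\rho^\iota$ underlies a polarized variation of Hodge structure. Choose elements $\gamma_j$ such that the $\rho(\gamma_j)$ form a basis of $\End(\fg_E)$. The numbers $\tr\rho(\gamma\gamma_j)$ are linear coordinates for $\rho(\gamma)$. They lie in $\cO_E$, which is discrete in $\prod_\iota\CC$. So the monodromy of $\bigoplus_\iota\rho^\iota$ is discrete and infinite, contradicting Lemma \ref{lem:period}.
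\end{proof}

\subsection{Linear quotients of fundamental groups}
It remains to treat solvable groups. Instead of quoting Campana's theorem \cite{Cam01}, we apply Deligne's results to the Albanese fibration, an idea used in \cite[\S4]{CDY}. Let $X\to S$ be a surjective morphism of smooth projective varieties with connected general fibre $F$. The Zariski closure of the monodromy group on $H^1(F,\CC)$ has semisimple identity component \cite[4.2.9]{Del71}, and every invariant class comes from $H^1(X,\CC)$ \cite[4.1.1]{Del71}.

\begin{proof}[Proof of Theorem \ref{thm:II}]
By Lemma \ref{lem:permanence}, we may pass to finite \'etale covers. So assume that the Zariski closure $H$ of the image of $\rho$ is connected. By Proposition \ref{prop:simple}, it is solvable. Suppose that it is not commutative. Then $[H,H]$ is a non-trivial unipotent group, and by the Lie--Kolchin theorem its abelianization contains an $H$-stable hyperplane. Replacing $H$ by a quotient, we may assume that $U=[H,H]\cong\mathbb{G}_a$. We may also assume that the images of $\pi_1(X)$ in $H$ and in $H/U$ are torsion-free.

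By Theorem \ref{thm:I}, the map $X\to A=\Alb(X)$ is surjective with connected general fibre $F$. The homomorphism $\pi_1(X)\to H/U$ factors through $H_1(X,\mathbb{Z})/\mathrm{torsion}=\pi_1(A)$, so $\rho(F)\subset U$. Thus $\rho$ restricts to a class
\[
\xi\in\Hom(\pi_1(F),\CC)=H^1(F,\CC).
\]
As $\rho$ does not factor through the abelian group $\pi_1(A)$, Lemma \ref{lem:descent} gives $\xi\neq0$.

The monodromy acts on the line $\CC\xi$ through the character $\chi$ by which $H$ acts on $U$. By semisimplicity, $\chi\circ\rho$ has finite image. Since $H$ is connected, $\chi$ is trivial. So $\xi$ is invariant, and comes from $H^1(X,\CC)=H^1(A,\CC)$. But classes from $A$ vanish on $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
We conclude as in \cite{Yam10,JR}. Finite \'etale covers preserve bigness. By Theorem \ref{thm:II}, we may thus assume that $\rho$ has torsion-free abelian image, so that it factors through $\pi_1(\Alb(X))$. Then $\rho$ is trivial on a very general fibre of the Albanese map, and so this fibre has dimension zero. By Theorem \ref{thm:I}.(1), the Albanese map is birational.
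\end{proof}

\end{document}
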